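\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\mathrm d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{\Large\bf A first moment proof of survival for homogeneous\\
fragmentation processes with killing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Knobloch and Kyprianou on homogeneous
fragmentations killed at an exponential barrier: the criterion for survival, the
explosion of the number of blocks and the rate of decay of the largest fragment.
The proof rests on one first moment formula, an embedded Galton--Watson process
and L\'evy's zero--one law. It needs neither martingale limits for fragmentations
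nor scale functions.
\end{abstract}

\section{Introduction and main results}

The subject of this paper is a homogeneous fragmentation in which a block is
removed, together with its descendants, once its size falls below an
exponentially decreasing barrier. The model is due to Knobloch and Kyprianou
\cite{KK}. They determined when it survives and showed that, on survival, the
killing does not change the rate of decay of the largest fragment. Their results
were applied to one-sided FKPP travelling waves in \cite{Kno}. Our aim is to
prove the three main theorems of \cite{KK}, under the same hypotheses, by
elementary means.

The approach is borrowed from branching random walks. There, embedded
Galton--Watson processes go back to work on the first birth problem, see
\cite{Kin} and \cite{Big}. The survival criterion with a barrier is due to
Biggins, Lubachevsky, Shwartz and Weiss \cite{BLSW}, and an embedded process is
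used in \cite{GHS} to bound the survival probability from below. Addario-Berry
and Broutin \cite{AB} combine a change of measure with ballot estimates, and they
remark that supercritical killing leaves the speed of the maximum unchanged.
Observing a fragmentation at discrete times is the method of Bertoin and Rouault
\cite{BR}. Closest to our survival argument is Section~2.1 of Groisman and
Jonckheere \cite{GJ}, on binary branching L\'evy processes with a Gaussian
component. They also pass from a first moment to a Galton--Watson process, using
results on decay parameters to estimate that moment and a spine decomposition
for the critical case. For fragmentations we shall see that Doob's inequality and
Fatou's lemma give the required estimate, even when blocks split at an infinite
rate and the process starts on the barrier.

We first fix the notation, which follows \cite{KK}.

\subsection{Homogeneous fragmentation processes}

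Let $\nu\neq0$ be a measure on
$\mathcal S=\{\mathbf s=(s_i)_{i\in\N}:s_1\ge s_2\ge\dots\ge0,\ \sum_is_i\le1\}$
with
\begin{equation}\label{e.nu}
\nu(s_2=0)=0\qquad\text{and}\qquad\int_{\mathcal S}(1-s_1)\,\nu(\dd\mathbf s)<\infty .
\end{equation}
It may be infinite, and it may charge $\{\sum_is_i<1\}$. Let
$\Pi=(\Pi(t))_{t\ge0}$ be the homogeneous fragmentation with dislocation measure
$\nu$ and no erosion. It takes values in the partitions of $\N$, starts from the
single block $\N$ and generates a filtration $(\F_t)_{t\ge0}$. Almost surely,
every block $B$ at every time has an asymptotic frequency
$|B|=\lim_n n^{-1}\sharp(B\cap\{1,\dots,n\})$, which we call its \emph{size}.
We write $\lambda_1(t)$ for the largest size at time $t$, $B_k(t)$ for the block
containing $k$, and $\xi(t)=-\log|B_1(t)|$. Put
\[
\Phi(p)=\int_{\mathcal S}\Big(1-\sum_is_i^{1+p}\Big)\nu(\dd\mathbf s),\qquad p>\underline p,
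\]
where $\underline p\in[-1,0]$ is the infimum of those $p$ for which the integral
converges absolutely.

From the theory of fragmentations we need only the following basic facts, for
which see Chapter~3 of \cite{Ber}.
\begin{itemize}
\item[(F1)] \emph{Poissonian construction.} Let $\mu$ be the mixture under $\nu$
of Kingman's paint-boxes, so that the ranked frequencies of a partition have
``law'' $\nu$ under $\mu$. The process $\Pi$ is built from a Poisson point process
$(\pi(t),k(t))$ with intensity $\mu\otimes\sharp$, where $\sharp$ is counting
measure on $\N$. At an atom, the $k(t)$-th block $B$ of $\Pi(t-)$ is replaced by
the blocks $B\cap\pi_j(t)$, $j\in\N$, which have sizes $|B|\,|\pi_j(t)|$.

\item[(F2)] \emph{Exchangeability and fragmentation property.} The law of $\Pi$
is invariant under finite permutations of $\N$. For a block $B$ of $\Pi(t)$ with
$|B|>0$, let $\Pi^B$ be the restriction of $\Pi(t+\cdot)$ to $B$, with sizes
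measured relative to $|B|$. Given $\F_t$, the processes $\Pi^B$ are independent
and, after renumbering the elements of $B$, distributed as $\Pi$.

\item[(F3)] \emph{Tagged fragment.} The process $\xi$ is a subordinator, possibly
killed by a jump to $\infty$, and
$\E(e^{-p\xi(t)};\,\xi(t)<\infty)=e^{-\Phi(p)t}$ for $p>\underline p$.
\end{itemize}

The function $\Phi$ is smooth, with $\Phi'>0$ and $\Phi''<0$. Hence
\[
h(p):=(1+p)\Phi'(p)-\Phi(p)
\]
is strictly decreasing. As in \cite{KK}, we assume that $h(p)>0$ for some
$p>\underline p$. The function $c_p:=\Phi(p)/(1+p)$ has derivative
$h(p)/(1+p)^2$, is positive for $p>0$ and tends to $0$ as $p\to\infty$. So $h$
also takes negative values and has a unique zero $\bar p$. Thus
\begin{equation}\label{e.pbar}
c_{\bar p}=\frac{\Phi(\bar p)}{1+\bar p}=\Phi'(\bar p)
\qquad\text{and}\qquad h>0\ \text{ on }(\underline p,\bar p).
\end{equation}

\subsection{Fragmentation processes with killing}

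Let $x,c\ge0$. A block of $\Pi(t)$ is \emph{$(x,c)$-alive} if, for every
$s\le t$, the block of $\Pi(s)$ that contains it has size at least $e^{-x-cs}$.
Since sizes change only by jumps and the barrier is nonincreasing, this is the
rule of \cite{KK}, where a block is tested when it is created. Let $N^{x,c}_t$ be
the number of $(x,c)$-alive blocks at time $t$. Sizes sum to at most $1$, so
\begin{equation}\label{e.bound}
N^{x,c}_t\le e^{x+ct}.
\end{equation}
For a fixed $c>0$, let $\lambda_1^x(t)$ be the largest size of an $(x,c)$-alive
block at time $t$, and let $\zeta^x=\inf\{t\ge0:N^{x,c}_t=0\}$ be the extinction
time. \emph{Survival} is the event $\{\zeta^x=\infty\}$.

The following statements are Theorems 2, 3 and 4 of \cite{KK}. The first one
locates the phase transition.

\begin{theorem}\label{t.ext}
If $0<c\le c_{\bar p}$, then $\P(\zeta^x<\infty)=1$ for all $x\ge0$. If
$c>c_{\bar p}$, then $\P(\zeta^x<\infty)$ lies in $(0,1)$ for all $x\ge0$ and is
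nonincreasing in $x$.
\end{theorem}

The other two describe the surviving process. In the next one we obtain a limit,
where \cite{KK} has a limit superior.

\begin{theorem}\label{t.number}
If $c>c_{\bar p}$ and $x\ge0$, then $\lim_{t\to\infty}N^{x,c}_t=\infty$ almost
surely on survival.
\end{theorem}

\begin{theorem}\label{t.largest}
If $c>c_{\bar p}$ and $x\ge0$, then almost surely on survival
\[
\lim_{t\to\infty}\frac{-\log\lambda_1^x(t)}{t}=c_{\bar p}.
\]
\end{theorem}

The proofs in \cite{KK} use limit theorems for the additive martingales of $\Pi$,
the decay rate of $\lambda_1$, and scale functions and resolvents of spectrally
negative L\'evy processes. They also develop a multiplicative and an additive
martingale for the killed process. We use none of these, and we do not reprove
the results on those two martingales. The main simplification comes from letting
the slope vary. Every living block has a fixed positive chance of founding a
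family that survives above its own barrier, of any given slope
$b\in(c_{\bar p},c]$. On survival some block must succeed, and its family
gives both Theorem~\ref{t.number} and the lower bound on $\lambda_1^x$.

The paper is organised as follows. Section~\ref{s.prelim} contains the first
moment formula and a ballot inequality. Theorems \ref{t.ext}, \ref{t.number} and
\ref{t.largest} are proved in Sections \ref{s.ext}, \ref{s.number} and
\ref{s.largest} respectively.

\section{Preliminaries}\label{s.prelim}

For $p>\underline p$ let $\P^{(p)}$ be the Esscher transform of the law of $\xi$
(cf.\ Chapter~3 of \cite{Kyp}), whose density on paths up to time $t$ is
$e^{\Phi(p)t-p\xi(t)}\mathbf 1_{\{\xi(t)<\infty\}}$. Under $\P^{(p)}$ the process
$\xi$ is an unkilled subordinator with Laplace exponent $\Phi(p+\cdot)-\Phi(p)$.
In particular, $\xi(1)$ has mean $\Phi'(p)$ and variance $-\Phi''(p)>0$. Set
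\[
A^{x,c}_t=\{\xi(s)\le x+cs\text{ for all }s\le t\}
\qquad\text{and}\qquad A^{x,c}_\infty=\bigcap_{t\ge0}A^{x,c}_t .
\]
We start with a case of the well-known many-to-one formula.

\begin{lemma}\label{l.moment}
For all $x,c,t\ge0$ and $p>\underline p$,
\[
\E\big(N^{x,c}_t\big)=\E^{(p)}\big(e^{(1+p)\xi(t)-\Phi(p)t};\,A^{x,c}_t\big).
\]
\end{lemma}

\begin{proof}
Let $Y_k=1/|B_k(t)|$ if $B_k(t)$ is $(x,c)$-alive, and $Y_k=0$ otherwise. The
$Y_k$ are bounded by $e^{x+ct}$ and, by exchangeability, identically distributed.
Each of the finitely many living blocks contributes $1$ to the limit of
$(Y_1+\dots+Y_n)/n$, so this limit is $N^{x,c}_t$. Bounded convergence gives
$\E(N^{x,c}_t)=\E(Y_1)=\E(e^{\xi(t)};A^{x,c}_t)$. Now change measure.
\end{proof}

On $A^{x,c}_t$ we have $\xi(t)\le x+ct$. Taking $p=\bar p$ and using
\eqref{e.pbar} and Markov's inequality, we get
\begin{equation}\label{e.upper}
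\P\big(N^{x,c}_t\ge1\big)\le e^{(1+\bar p)(x+(c-c_{\bar p})t)}\,
\P^{(\bar p)}\big(A^{x,c}_t\big).
\end{equation}

The next lemma is the easy half of Tak\'acs' ballot theorem \cite{Tak}. The
martingale argument is classical, cf.\ Section~7.4 of \cite{CT}.

\begin{lemma}\label{l.ballot}
For $c>0$ and $p>\underline p$ we have
$\P^{(p)}(A^{0,c}_\infty)\ge1-\Phi'(p)/c$.
\end{lemma}

\begin{proof}
For $u>0$ the averages $\xi(nu)/(nu)$, $n\in\N$, form a nonnegative reverse
martingale with mean $\Phi'(p)$. By Doob's maximal inequality,
\[
\P^{(p)}\big(\xi(nu)>cnu\text{ for some }n\in\N\big)\le\Phi'(p)/c .
\]
Along $u=2^{-j}$ these events increase, and by right-continuity their union is
the complement of $A^{0,c}_\infty$.
\end{proof}

Finally, we record that the barrier can be restarted from any living block.
\begin{itemize}
\item[(R)] \emph{Let $B$ be $(x,c)$-alive at time $t$ and let $b\le c$. If $B'$ is
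$(0,b)$-alive in $\Pi^B$ at time $s$, then $B'$ is $(x,c)$-alive in $\Pi$ at time
$t+s$, and $|B'|\ge e^{-bs}|B|$.}
\end{itemize}
Indeed, for $u\le s$ the ancestor of $B'$ at time $t+u$ has size at least
$e^{-bu}|B|\ge e^{-x-c(t+u)}$.

\section{The probability of extinction}\label{s.ext}

We split Theorem~\ref{t.ext} into three lemmas, beginning with the critical and
subcritical slopes.

\begin{lemma}\label{l.sub}
If $0<c\le c_{\bar p}$, then $\P(\zeta^x=\infty)=0$ for all $x\ge0$.
\end{lemma}

\begin{proof}
Letting $t\to\infty$ in \eqref{e.upper} gives
\[
\P(\zeta^x=\infty)\le e^{(1+\bar p)x}\,
\P^{(\bar p)}\big(\xi(n)-c_{\bar p}n\le x\text{ for all }n\in\N\big).
\]
By \eqref{e.pbar}, under $\P^{(\bar p)}$ the random walk $\xi(n)-c_{\bar p}n$ has
centred steps with positive finite variance. Such a walk is almost surely
unbounded above, so the right-hand side is zero.
\end{proof}

For supercritical slopes, the number of blocks can tend to infinity even if the
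process starts on the barrier.

\begin{lemma}\label{l.super}
If $c>c_{\bar p}$, then
$\delta(c):=\P(N^{0,c}_t\to\infty\text{ as }t\to\infty)>0$.
\end{lemma}

\begin{proof}
We first find a time at which the mean number of living blocks exceeds one, and
then iterate.

\underline{Part I}. Since $\Phi'(\bar p)<c$, we can choose
$p\in(\underline p,\bar p)$ with $\Phi'(p)<c$. By the law of large numbers and
\eqref{e.pbar},
\[
\frac{(1+p)\xi(n)-\Phi(p)n}{n}\longrightarrow h(p)>0\qquad\P^{(p)}\text{-a.s.}
\]
Hence the integrand in Lemma~\ref{l.moment}, with $x=0$ and $t=n$, tends to
infinity almost surely on $A^{0,c}_\infty$. This event has positive
$\P^{(p)}$-probability by Lemma~\ref{l.ballot}, so Fatou's lemma gives
$\E(N^{0,c}_n)\to\infty$. Fix $T$ with $\E(N^{0,c}_T)>1$.

\underline{Part II}. Let generation $0$ consist of the block $\N$. Generation $k$
will consist of blocks of $\Pi(kT)$, the children of such a block $B$ being the
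$(0,c)$-alive blocks of $\Pi^B$ at time $T$. By (F2), the generation sizes $Z_k$
form a Galton--Watson process whose offspring law is that of $N^{0,c}_T$. Its
mean exceeds one, so $Z_k\to\infty$ with positive probability (see Section~I.5
of \cite{AN}).

By (R) and induction, all blocks in this tree are $(0,c)$-alive. Let
$kT\le t\le(k+1)T$. Every block of generation $k$ that has a child contains a
living block at time $t$, namely the ancestor of that child. By \eqref{e.bound},
no block has more than $e^{cT}$ children. Therefore
$N^{0,c}_t\ge e^{-cT}Z_{k+1}$, and the claim follows.
\end{proof}

To see that extinction is always possible, we show that all blocks can be made
small by time~$1$.

\begin{lemma}\label{l.small}
For every $\varepsilon>0$ we have $\P(\lambda_1(1)<\varepsilon)>0$.
\end{lemma}

\begin{proof}
By \eqref{e.nu} there is an $a<1$ with $r:=\nu(s_1\le a)\in(0,\infty)$. Call an
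atom $(\pi(t),k(t))$ a \emph{hit} if $\max_j|\pi_j(t)|\le a$ and $k(t)$ is the
index of the largest block of $\Pi(t-)$, ties going to the least index. This
index is predictable, so the process that counts the hits has compensator $rt$
and is therefore a Poisson process of rate $r$.

The sum of the squared sizes of all blocks starts at $1$ and never increases. A
hit on a block $B$ lowers it by at least $(1-a)|B|^2$, because
$\sum_j|\pi_j(t)|^2\le a$. If $\lambda_1(1)\ge\varepsilon$, then every block hit
during $[0,1]$ has size at least $\varepsilon$, so there are at most
$(1-a)^{-1}\varepsilon^{-2}$ hits in $[0,1]$. But a Poisson variable with mean
$r>0$ exceeds this bound with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.ext}]
The first assertion is Lemma~\ref{l.sub}. Let $c>c_{\bar p}$. Since $N^{x,c}_t$ is
nondecreasing in $x$, the probability $\P(\zeta^x<\infty)$ is nonincreasing in
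$x$, and by Lemma~\ref{l.super} it is at most $1-\delta(c)<1$. It is at least
$\P(\lambda_1(1)<e^{-x-c})$, which is positive by Lemma~\ref{l.small}.
\end{proof}

\section{Growth of the number of blocks on survival}\label{s.number}

From now on we fix $c>c_{\bar p}$ and $x\ge0$. For $b\in(c_{\bar p},c]$, let $G_b$
be the event that at some integer time $n$ there is an $(x,c)$-alive block $B$
for which the number of $(0,b)$-alive blocks of $\Pi^B$ tends to infinity. The
next lemma takes the place of the conditional Borel--Cantelli argument in
Section~4 of \cite{KK}, and also of the two martingales in that paper.

\begin{lemma}\label{l.01}
For each $b\in(c_{\bar p},c]$, the event $G_b$ occurs almost surely on survival.
\end{lemma}

\begin{proof}
On $\{N^{x,c}_n\ge1\}$, apply (F2) to the first living block at time $n$. This
gives $\P(G_b\,|\,\F_n)\ge\delta(b)$. Almost surely on survival this inequality
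holds for every $n$, and $\delta(b)>0$ by Lemma~\ref{l.super}. By L\'evy's
zero--one law, $\P(G_b\,|\,\F_n)\to\mathbf 1_{G_b}$ almost surely. Hence
$\mathbf 1_{G_b}>0$ almost surely on survival.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.number}]
By (R), we have $N^{x,c}_t\to\infty$ on $G_c$. Apply Lemma~\ref{l.01} with $b=c$.
\end{proof}

\section{Rate of decay of the largest fragment}\label{s.largest}

It remains to bound $\lambda_1^x$ from below by means of Lemma~\ref{l.01}, and
from above by means of \eqref{e.upper}.

\begin{proof}[Proof of Theorem~\ref{t.largest}]
Let $b\in(c_{\bar p},c]$. On $G_b$, with $n$ and $B$ as in its definition, (R)
gives $\lambda_1^x(n+s)\ge e^{-bs}|B|$ for all $s\ge0$, where $|B|>0$. Applying
Lemma~\ref{l.01} along a sequence $b\downarrow c_{\bar p}$, we obtain
\[
\limsup_{t\to\infty}\frac{-\log\lambda_1^x(t)}{t}\le c_{\bar p}
\qquad\text{almost surely on survival.}
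\]

Now let $0<b<c_{\bar p}$. A block of size at least $e^{-bn}$ at time $n$ is
$(bn,0)$-alive, since its ancestors are no smaller. So \eqref{e.upper} yields
\[
\P\big(\lambda_1(n)\ge e^{-bn}\big)\le\P\big(N^{bn,0}_n\ge1\big)
\le e^{-(1+\bar p)(c_{\bar p}-b)n}.
\]
By the Borel--Cantelli lemma, almost surely $\lambda_1(n)<e^{-bn}$ for all large
$n$. Since $\lambda_1^x(t)\le\lambda_1(\lfloor t\rfloor)$, letting
$b\uparrow c_{\bar p}$ along a sequence gives
\[
\liminf_{t\to\infty}\frac{-\log\lambda_1^x(t)}{t}\ge c_{\bar p}
\qquad\text{almost surely.}\qedhere
\]
\end{proof}

\end{document}
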